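# Complete toric varieties as finite quotients: a sharp degree bound and a negative answer to Fulton's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi and Terracini proved that every $\mathbb Q$-factorial complete toric variety is a quotient $Y/G$ of a poly weighted space $Y$ by a finite abelian group $G$. We make this theorem effective, with a bound on $|G|$ that is independent of the Picard number. The bound is sharp in every dimension for canonical toric Fano varieties, and asymptotically sharp in general. We also determine the dimensions and Picard numbers in which $Y$ can always be replaced by a smooth variety, not necessarily toric. In particular, we construct a complete toric threefold with a single singular point, of type $\frac12(1,1,1)$, that is not a quotient of a smooth variety by a finite group. This answers a question of Fulton in the negative.

## 1. Introduction

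We work over $\mathbb C$ and use [CLS] for standard toric geometry. Let $X=X(\Sigma,N)$ be a complete toric variety of dimension $n$. Let $S\subset N$ be the set of primitive ray generators of $\Sigma$, and put
$$Y=X(\Sigma,\mathbb ZS),\qquad G=N/\mathbb ZS\cong\operatorname{Tors}\operatorname{Cl}(X).$$
A *poly weighted space* (PWS) is a $\mathbb Q$-factorial complete toric variety with $\mathbb ZS=N$. The main theorem of [RT1] says that, if $X$ is $\mathbb Q$-factorial, then $Y$ is a PWS, $X=Y/G$, and $Y\to X$ is the universal covering in codimension one. The last two assertions do not need $\mathbb Q$-factoriality (see [R]).

This leaves two questions. How large can the group be? Can the covering variety be taken smooth?

### Best previous results

*The group.* For canonical toric Fano varieties that are $\mathbb Q$-factorial of Picard number one, Averkov, Kasprzyk, Lehmann and Nill [AKLN, Thm. 1.1] proved that the maximum of $|G|$ is
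$$3\quad(n=2),\qquad 16\quad(n=3),\qquad 128\quad(n=4),\qquad 3(s_{n-1}-1)^2\quad(n\ge5),$$
and that the maximizer is unique. Here $s_1,s_2,\ldots=2,3,7,43,\dots$ is the Sylvester sequence. Bäuerle [B] gave bounds in terms of the Gorenstein index, again in Picard number one.

For canonical toric Fano varieties of arbitrary rank, Gorenstein index $g$ and dimension $n\ge4$, Rossi [R] proved
$$|G|\le \frac{2(s_n-1)^2g^n}{n+r'},$$
where $n+r'$ is the larger of the numbers of vertices and facets of $\operatorname{conv}S$.

*The covering variety.* Geraschenko and Satriano [GS] proved that every *quasi-projective* $\mathbb Q$-factorial toric variety is a quotient of a smooth variety, in general not toric, by a finite abelian group. Their motivation was Fulton's question [GS, Question 1.1]: *is every variety with quotient singularities a quotient of a smooth variety by a finite group?* To my knowledge this question has remained open, including for complete toric varieties.

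### New results

For $z\in N_{\mathbb R}$ put
$$\|z\|=\min\Big\{\sum_{v\in S}c_v:\ z=\sum_{v\in S}c_vv,\ c_v\ge0\Big\},\qquad \varepsilon(X)=\min_{z\in N\setminus\{0\}}\|z\|\in(0,1].$$
If $-K_X$ is $\mathbb Q$-Cartier and nef, then $\varepsilon(X)\ge1/q$ says that $X$ is $\frac1q$-log canonical, and $\varepsilon(X)=1$ says that $X$ is canonical. In general these conditions refer to the anticanonical model of $X$. Every complete toric variety satisfies $\varepsilon(X)\ge 1/q$ for some positive integer $q$.

Given $q$, define
$$u_1=q,\qquad u_{i+1}=u_i(u_i+1),$$
so that $u_i=s_i-1$ when $q=1$. Put
$$\mu(2,q)=3q^2,\qquad \mu(n,q)=\max\{3u_{n-1}^2,\ 16u_{n-2}^3\}\quad(n\ge3).$$
Thus $\mu(n,q)=3u_{n-1}^2$, except that $\mu(3,1)=16$ and $\mu(3,2)=\mu(4,1)=128$.

**Theorem A.** *Let $X$ be a complete toric variety of dimension $n\ge2$ and any Picard number, with $\varepsilon(X)\ge1/q$. Then in the presentation $X=Y/G$ above,*
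$$|G|\le\mu(n,q).$$
*Moreover:*

1. *If no $n$-simplex with vertices in $S$ contains $0$ in its interior, then $|G|\le\frac94u_{n-1}^2$.*
2. *For $q=1$ the bound $\mu(n,1)$ is attained in every dimension. Equality forces $\operatorname{conv}S$ to be the extremal simplex of [AKLN].*
3. *For all $n$ and $q$ there is a $\mathbb Q$-factorial toric Fano variety with $\varepsilon(X)\ge1/q$ and $|G|=3u_{n-1}^2-3u_{n-1}+1$.*

So the bound of [AKLN] holds for all canonical toric Fano varieties, with the same unique maximizer. Compared with [R], the dependence on $g$ disappears, and $(s_n-1)^2$ is replaced by a quantity of the order of its square root.

**Theorem B.**

1. *For all $n\ge3$ and $r\ge3$ there is a PWS of dimension $n$ and Picard number $r$ that is not a quotient of any smooth variety by any finite group.*
2. *There is such a PWS of dimension three whose singular locus is a single point, of type $\frac12(1,1,1)$.*

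*In particular, Fulton's question has a negative answer.*

A $\mathbb Q$-factorial complete toric variety with $n\le2$ or $r\le2$ is projective (see [RT2] for $r=2$). Combining Theorem B with [GS] gives the following.

**Corollary.** *The statement "every $\mathbb Q$-factorial complete toric variety of dimension $n$ and Picard number $r$ is a finite quotient of a smooth variety" holds if and only if $\min(n,r)\le2$.*

For $q\ge2$ we do not determine the exact maximum of $|G|$. Our counterexamples are not projective, so they do not settle Fulton's question restricted to quasi-projective varieties.

## 2. Weights of positive circuits

In Sections 2 and 3 we assume $\varepsilon(X)\ge1/q$. We use the identities
$$\sum_{i<l}\frac1{u_i+1}=\frac1q-\frac1{u_l},\qquad \prod_{i<l}(u_i+1)=\frac{u_l}{q}.\tag{1}$$

A *positive circuit of dimension $d$* is a subset $\{v_1,\dots,v_{d+1}\}\subset S$ that spans a $d$-dimensional space and satisfies a linear relation with all coefficients positive. We order the vectors and normalize the relation so that
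$$\sum x_iv_i=0,\qquad x_1\ge\dots\ge x_{d+1}>0,\qquad \sum x_i=\frac1q.$$
The $x_i$ are the *weights* of the circuit, and we write $R_j=\sum_{i>j}x_i$. Any $d$ of the $v_i$ are linearly independent. Every $v\in S$ lies in a positive circuit, because $-v$ is a positive combination of linearly independent elements of $S$.

The methods of this section are known. Lemma 2.1 is Averkov's product-sum inequality [Av], in the form used for general $q$ by Ambro [Am] and Zou [Z]. The proof of Lemma 2.2 adapts an argument of Soundararajan [S] and the Izhboldin–Kurliandchik method as used in [AKN, AKLN, Z]. We give full proofs.

**Lemma 2.1.** *The weights of a positive circuit of dimension $d$ satisfy*
$$x_1\cdots x_j\le qR_j\qquad(1\le j\le d).\tag{$P_j$}$$

*Proof.* Suppose $(P_j)$ fails. On $\mathbb R^j$ consider the $j$ linear forms $m_i-qx_is$, where $s=m_1+\dots+m_j$. Their determinant is $1-q(x_1+\dots+x_j)=qR_j$. By Minkowski's theorem there is a nonzero $m\in\mathbb Z^j$ with $|m_i-qx_is|<x_i$ for all $i\le j$. We may assume $s\ge0$.

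Put $m_i=0$ for $i>j$. Then
$$z=-\sum_{i\le j} m_iv_i=\sum_{i=1}^{d+1}\big((qs+1)x_i-m_i\big)v_i$$
is a nonzero lattice point. The coefficients on the right are positive and sum to $1/q$. Subtracting a small multiple of the relation $\sum x_iv_i=0$ gives $\|z\|<1/q$, a contradiction. ∎

**Lemma 2.2.** *The weights of a positive circuit of dimension $d$ satisfy:*

- (a) $2x_d\ge 1/u_d$;
- (b) $q/(x_1\cdots x_d)\le\frac94u_d^2$;
- (c) $q/(x_1\cdots x_{d-1})\le\mu(d,q)$ *if* $d\ge2$.

*Proof.* (a) Put $y_i=1/(u_i+1)$ and
$$E_j=\sum_{i\le j}(y_i-x_i)=R_j-\frac1{u_{j+1}}.$$
Suppose $E_j<0$ for some $j\le d$, and take the least such $j$. Summation by parts gives
$$\sum_{i\le j}\log\frac{y_i}{x_i}\le\sum_{i\le j}\frac{y_i-x_i}{x_i}=\sum_{i<j}E_i\Big(\frac1{x_i}-\frac1{x_{i+1}}\Big)+\frac{E_j}{x_j}<0.$$
Hence $x_1\cdots x_j>y_1\cdots y_j=q/u_{j+1}>qR_j$, contradicting $(P_j)$. Therefore $2x_d\ge R_{d-1}\ge1/u_d$.

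(b), (c). We first prove that, for $1\le m\le d$,
$$\frac q{x_1\cdots x_m}\le\max_{1\le l\le m}\ u_l\big((d+2-l)u_l\big)^{m-l+1}.\tag{2}$$

Let $\Omega$ be the compact set of real tuples
$$x_1\ge\dots\ge x_m=\dots=x_{d+1}\ge0$$
with sum $1/q$ that satisfy $(P_j)$ for all $j<m$. Replacing $x_m,\dots,x_{d+1}$ by their average moves our weights into $\Omega$ without increasing $x_1\cdots x_m$. All coordinates are positive on $\Omega$: if $x_{j+1}$ were the first zero coordinate, then $j<m$ and $(P_j)$ would fail.

Now let $x$ minimize $x_1\cdots x_m$ on $\Omega$. Let $l\le m$ be the least index with $x_l=x_{d+1}$. Call $j<m$ *tight* if $(P_j)$ is an equality. For tight $j$ we have
$$x_j\ge x_1\cdots x_j=qR_j>x_{j+1}.$$
In particular no $j$ with $l\le j<m$ is tight.

We claim that every $j<l$ is tight. Otherwise let $a<l$ be the least index that is not tight. Then $a=1$ or $x_{a-1}>x_a$.

- Suppose $a\le l-2$. Let $b>a$ be the least index with $x_b>x_{b+1}$. Then $b\le l-1$, and none of $a,\dots,b-1$ is tight. Transfer a small amount from $x_b$ to $x_a$. This preserves the ordering and decreases $x_ax_b$. The inequalities $(P_j)$ are unchanged for $j<a$, have slack for $a\le j<b$, and improve for $j\ge b$. This contradicts minimality.
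- Suppose $a=l-1$. Add $\delta$ to $x_a$ and subtract $\delta/(d+2-l)$ from each of $x_l,\dots,x_{d+1}$. The tuple stays in $\Omega$ for small $\delta$ of either sign. The function $\log(x_1\cdots x_m)$ is strictly concave in $\delta$, again contradicting minimality.

By (1) and induction, tightness gives $x_j=1/(u_j+1)$ for $j<l$. Hence $x_l=1/((d+2-l)u_l)$, and (2) follows.

Put $k=d+2-l$. For $m=d$ and $m=d-1$, the terms in (2) are respectively
$$B_k=k^{k-1}u_{d+2-k}^{\,k}\quad(2\le k\le d+1),\qquad A_k=k^{k-2}u_{d+2-k}^{\,k-1}\quad(3\le k\le d+1).$$
Since $(u+1)^t\ge2^tu$ for $u\ge1$ and $t\ge2$, the recursion for the $u_i$ gives
$$\frac{B_k}{B_{k+1}}\ge\frac1k\Big(\frac{2k}{k+1}\Big)^k,\qquad \frac{A_k}{A_{k+1}}\ge\frac1k\Big(\frac{2k}{k+1}\Big)^{k-1}.$$
The first lower bound equals $8/9$ for $k=2$, and is at least $(3/2)^k/k>1$ for $k\ge3$. So every $B_k$ is at most $\frac98B_2=\frac94u_d^2$, which proves (b).

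The second is at least $(8/5)^{k-1}/k>1$ for $k\ge4$. So the largest $A_k$ is $A_3=3u_{d-1}^2$ or, when $d\ge3$, possibly $A_4=16u_{d-2}^3$. This proves (c). ∎

## 3. Proof of Theorem A

Reduction to lower-dimensional simplices was used in [BKN] to bound dual volumes. Here we assemble all positive circuits into a single symmetric convex body, using a common base point. Volumes are normalized so that $N$ has covolume one.

### The convex body

Fix $v_0\in S$. For a positive circuit $C$ with weights $(x_v)_{v\in C}$, put
$$Z(C)=\Big\{\sum_{v\in C}c_v(v-v_0):\ |c_v|\le x_v\Big\}.$$
We do not require $v_0\in C$. Let $K$ be the convex hull of all the sets $Z(C)$. It is symmetric about the origin.

**Lemma 3.1.** $\operatorname{vol}K\le2^n$.

*Proof.* Every $z\in K$ can be written as $\sum_{v\ne v_0}c_v(v-v_0)$ with $|c_v|\le\xi_v$, where $(\xi_v)_{v\in S}$ is a convex combination of weight vectors of positive circuits. Thus
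$$\xi_v\ge0,\qquad\sum\xi_vv=0,\qquad\sum\xi_v=1/q.$$
Put $c=-\sum_{v\ne v_0}c_v$. Replacing $z$ by $-z$ if necessary, we may assume $c\ge0$. Then
$$z=(\xi_{v_0}+c)v_0+\sum_{v\ne v_0}(\xi_v+c_v)v$$
has nonnegative coefficients with sum $1/q$.

Hence $\min(\|z\|,\|-z\|)\le1/q$ on $K$. By homogeneity the inequality is strict in the interior of $K$. So the interior contains no nonzero lattice point, and Minkowski's theorem applies. ∎

### The upper bounds

The order of $G$ divides the determinant of any $n$ elements of $S$. It therefore suffices to bound one nonzero determinant. Let $C=\{v_1,\dots,v_{d+1}\}$ be a positive circuit of the largest possible dimension $d$, with weights $x_i$.

**Case $d=n$.** Take $v_0=v_{n+1}$ and put $D=|\det(v_1,\dots,v_n)|$. The barycentric coordinate of the origin at $v_{n+1}$ is $qx_{n+1}$, so
$$|\det(v_1-v_0,\dots,v_n-v_0)|=\frac D{qx_{n+1}}.$$
Therefore
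$$2^n\ge\operatorname{vol}Z(C)=2^n\,\frac{x_1\cdots x_n}{qx_{n+1}}\,D\ge2^n\,\frac{x_1\cdots x_{n-1}}q\,D.$$
Lemma 2.2(c) gives $D\le\mu(n,q)$.

**Case $d<n$.** Take $v_0\in S$ outside the span of $C$, and let $W$ be the span of $C\cup\{v_0\}$. Then $Z(C)$ is a parallelepiped in $W$ with half-edges $x_i(v_i-v_0)$, $1\le i\le d+1$. These half-edges sum to $-v_0/q$. So, up to sign, they have the same determinant in $W$ as
$$x_1v_1,\ \dots,\ x_dv_d,\ v_0/q.$$

Let $\pi:N_{\mathbb R}\to N_{\mathbb R}/W$ be the projection. Let $C'$ be any positive circuit, with weights $x'_v$, and let $w$ be an element of $C'$ other than the last. The point
$$x'_w(w-v_0)-\sum_{v\in C'\setminus\{w\}}x'_v(v-v_0)\in Z(C')$$
projects to $2x'_w\pi(w)$. By Lemma 2.2(a) and the maximality of $d$, we have $2x'_w\ge1/u_d$. Hence $\pi(w)/u_d\in\pi(K)$.

The vectors $w$ obtained in this way span $N_{\mathbb R}$, since the positive circuits cover $S$. Choose $w_1,\dots,w_e$ among them, with $e=n-d-1$, whose images form a basis of $N_{\mathbb R}/W$. Choose $z_j\in K$ with $\pi(z_j)=\pi(w_j)/u_d$, and put
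$$D=|\det(v_0,v_1,\dots,v_d,w_1,\dots,w_e)|\neq0.$$
The body $K$ contains the iterated bipyramid $\operatorname{conv}(Z(C),\pm z_1,\dots,\pm z_e)$, whose volume is
$$2^n\,\frac{(d+1)!}{n!}\cdot\frac{x_1\cdots x_d}{q}\cdot\frac{D}{u_d^{\,e}}.$$
Lemmas 3.1 and 2.2(b) now give
$$D\le\frac94\,F_d,\qquad\text{where } F_d=\frac{n!}{(d+1)!}\,u_d^{\,n-d+1}.$$
For $d\le n-2$, using $u_d\ge d$, we have
$$\frac{F_{d+1}}{F_d}=\frac{(u_d+1)^{n-d}}{(d+2)u_d}>\frac{u_d+2}{d+2}\ge1.$$
Hence $D\le\frac94F_{n-1}=\frac94u_{n-1}^2<\mu(n,q)$. This proves the main bound and part 1.

### Sharpness

Let $k\in\{3,4\}$ with $k\le n+1$, and put $l=n+2-k$. Set
$$x_i=\frac1{u_i+1}\quad(i<l),\qquad x_i=\frac1{ku_l}\quad(l\le i\le n+1),\qquad p=-q(1,\dots,1)\in\mathbb Z^n.$$
The vertices of the lattice simplex
$$\Delta=\operatorname{conv}(p+e_1/x_1,\ \dots,\ p+e_n/x_n,\ p)$$
satisfy the linear relation with weights $x_i$. Moreover
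$$\tfrac1q\Delta=\Big\{y:\ y_i\ge-1\text{ for all }i,\ \ \sum_{i\le n}x_iy_i\le x_{n+1}\Big\}.$$
Since $x_{n+1}$ is the smallest weight, $0$ is the only interior lattice point of $\frac1q\Delta$.

Each $x_i$ is an integer multiple of $x_{n+1}$. So in any lattice simplex with these weights, the last vertex is an integer combination of the others. The index of the lattice generated by the vertices is therefore
$$qx_{n+1}\cdot n!\operatorname{vol}(\text{simplex}).\tag{3}$$
For $\Delta$ this equals $q/(x_1\cdots x_{n-1})=k^{k-2}u_l^{k-1}$.

*Part 2.* Let $q=1$. Take $k=4$ if $n\in\{3,4\}$, and $k=3$ otherwise. The vertices of $\Delta$ are primitive, since $0$ is its only interior lattice point. Its face fan has $|G|=\mu(n,1)$.

Conversely, suppose $\varepsilon(X)=1$ and $|G|=\mu(n,1)$. By part 1, $S$ contains the vertices of an $n$-simplex with $0$ in its interior. These vertices generate a lattice of index at least $\mu(n,1)$. By the uniqueness in [AKLN], we may identify this simplex with $\Delta$. Each facet of $\Delta$ contains one of the points $-e_1,\dots,-e_n,e_n$ in its relative interior. Any strictly larger polytope would contain one of these points in its interior. Hence $\operatorname{conv}S=\Delta$.

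*Part 3.* Take $k=3$ and write $u=u_{n-1}$. Let $\Delta'\subset\Delta$ be the simplex with vertices $p+(u_i+1)e_i$ for $i\le n-2$, together with
$$p+e_{n-1},\qquad p+(3u-1)e_{n-1}+e_n,\qquad p+(3u-1)e_n.$$
The last three vertices have the same sum as those of $\Delta$, so the weights are unchanged.

All the vertices are primitive. Indeed $q$ divides every $u_i$, so each vertex has one coordinate equal to $-q$ and another congruent to $\pm1$ modulo $q$. The only exception is $(2q-1,1-q)$ when $n=2$, which is also primitive.

Since $\Delta'\subset\Delta$, the face fan of $\Delta'$ has $\varepsilon\ge1/q$. Finally,
$$n!\operatorname{vol}\Delta'=\frac uq\big((3u-2)(3u-1)+1\big),$$
so (3) gives $|G|=3u^2-3u+1$. ∎

## 4. Branch divisors

It is observed in [GS] that a counterexample to Fulton's question must exclude every possible branch divisor. We achieve this by building fans on which every non-invariant prime divisor is too singular to be a branch component.

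Let $X=X(\Sigma,N)$ be a $\mathbb Q$-factorial toric variety with torus $T$. A *presentation* of $X$ is a finite quotient map $\pi:U\to X=U/\Gamma$, where $U$ is an irreducible normal variety and $\Gamma$ is a finite group acting faithfully. It is *toric* if $U$ is isomorphic over $X$ to $X(\Sigma,N')$ for a sublattice $N'\subset N$ of finite index.

**Lemma 4.1.** *If no component of the branch divisor meets $T$, then the presentation is toric.*

*Proof.* By purity of the branch locus, $\pi$ is étale over $T$. Since $\pi_1(T)=N$, this connected covering is the isogeny attached to a finite-index sublattice $N'$. Both $U$ and $X(\Sigma,N')$ are then the normalization of $X$ in the same function field. ∎

For a finite set $F$ of characters, write $h_F(z)=\min_{m\in F}\langle m,z\rangle$. This function is concave and positively homogeneous.

**Lemma 4.2.** *Let $\pi:U\to X$ be a presentation with $U$ log canonical. Let $D$ be a branch component meeting $T$, and let $f$ be an irreducible Laurent polynomial defining $D\cap T$. Put $h=h_F$, where $F$ is the set of exponents of $f$.*

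*Let $z=\sum c_iv_i$ be a primitive lattice vector, where $c_i\ge0$ and the $v_i$ are the primitive generators of a cone of $\Sigma$. Then*
$$h(z)-\sum c_ih(v_i)\le2\sum c_i.$$

*Proof.* By the Hurwitz formula,
$$K_U=\pi^*(K_X+B),\qquad B=\sum_j(1-1/\nu_j)B_j,$$
where the $B_j$ are the branch components and $\nu_j\ge2$ are their ramification indices. For a finite morphism of normal varieties satisfying this formula, $(X,B)$ is log canonical if and only if $U$ is [KM, Prop. 5.20]. Since $X$ is $\mathbb Q$-factorial and $B\ge\frac12D$, the pair $(X,\frac12D)$ is log canonical.

Let $E$ be the toric divisor over $X$ corresponding to $z$. Its log discrepancy with respect to $X$ is $\sum c_i$, and $\operatorname{ord}_Ef=h(z)$. Also $\operatorname{ord}_ED_{v_i}=c_i$, while $\operatorname{ord}_ED_v=0$ for the other invariant prime divisors $D_v$. From $\operatorname{div}f=D+\sum_{v\in S}h(v)D_v$ we obtain
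$$\operatorname{ord}_ED=h(z)-\sum c_ih(v_i).$$
Log canonicity gives $\frac12\operatorname{ord}_ED\le\sum c_i$. ∎

Consider the following vectors in $\mathbb Z^3$, indexed modulo $3$:
$$\begin{aligned}a_1&=(7,1,1),&a_2&=(1,7,1),&a_3&=(1,1,7),\\ b_1&=(-7,0,-1),&b_2&=(-1,-7,0),&b_3&=(0,-1,-7).\end{aligned}$$
The configuration is invariant under cyclic permutation of the coordinates, and $a_i+b_i=e_{i+1}$. Each cone $\langle a_i,b_i\rangle$ is smooth, since $a_i,b_i,e_i$ is a basis of $\mathbb Z^3$.

**Lemma 4.3.** *If a finite set $F\subset\mathbb Z^3$ has at least two elements, then for some $i$,*
$$h_F(a_i+b_i)-h_F(a_i)-h_F(b_i)\ge5.$$

*Proof.* The expression is unchanged by translating $F$. So assume that the $j$-th coordinate has minimum $0$ and maximum $w_j$ on $F$, for $j=1,2,3$. By cyclic symmetry, assume $w_1\ge w_2,w_3$. Then $w_1\ge1$.

We have $h_F(a_1+b_1)=h_F(e_2)=0$. A point of $F$ with first coordinate $0$ gives $h_F(a_1)\le w_2+w_3$. A point with first coordinate $w_1$ gives $h_F(b_1)\le-7w_1$. So for $i=1$ the expression is at least $7w_1-w_2-w_3\ge5$. ∎

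**Proposition 4.4.** *Let $\Sigma$ be a simplicial fan for the lattice $\mathbb Z^3$ that contains the three cones $\langle a_i,b_i\rangle$. Then every presentation $U\to X(\Sigma,\mathbb Z^3)$ with $U$ log canonical is toric.*

*Proof.* Suppose a branch component meets $T$. Its equation has at least two monomials. Lemma 4.2 gives $h(a_i+b_i)-h(a_i)-h(b_i)\le4$ for all $i$, contradicting Lemma 4.3. Now apply Lemma 4.1. ∎

## 5. Proof of Theorem B

### Step 1. A complete fan with six rays

Consider the following eight ordered triples, where $i=1,2,3$.

| Triple | Determinant |
|---|---|
| $(a_1,a_2,a_3)$ | $324$ |
| $(a_i,b_i,a_{i+1})$ | $6$ |
| $(b_i,a_i,b_{i-1})$ | $49$ |
| $(b_1,b_3,b_2)$ | $344$ |

Combinatorially, they are the coherently oriented faces of an octahedron whose pairs of opposite vertices are $\{a_i,b_{i+1}\}$. This is the twisted prism familiar from Schönhardt's polyhedron and Oda's non-projective threefold.

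All the determinants are positive. So the radial map from the boundary of the octahedron to the unit sphere preserves orientation on each face, and is therefore a branched covering.

The vector $(1,1,1)$ is interior to $\langle a_1,a_2,a_3\rangle$ and lies in none of the other seven cones:

- The cone $\langle a_i,b_i,a_{i+1}\rangle$ lies on the other side of the plane spanned by $a_i$ and $a_{i+1}$.
- The form $y_i-7y_{i-1}$ is nonnegative on $\langle b_i,a_i,b_{i-1}\rangle$ and negative at $(1,1,1)$.
- The cone $\langle b_1,b_2,b_3\rangle$ lies in the nonpositive orthant.

The radial map thus has degree one and is a homeomorphism. So the eight cones and their faces form a complete simplicial fan $\Sigma_3$.

### Step 2. All dimensions and Picard numbers

We use a weighted version of the standard simplicial wedge construction. Write $n=3+m$ and $N=\mathbb Z^3\oplus\mathbb Z^m$, and regard the $a_i$ and $b_i$ as elements of $N$. Let $e'_1,\dots,e'_m$ be the standard basis of $\mathbb Z^m$, and put $e'_0=-\sum_{j\ge1}e'_j$.

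Choose distinct primes $\ell_0,\dots,\ell_m$ so large that
$$\lambda:=\Big(\sum_j1/\ell_j\Big)^{-1}>2.$$
Put $p_j=b_1+\ell_je'_j$ and $\lambda_j=\lambda/\ell_j$. The $p_j$ are primitive, and
$$\sum_j\lambda_j=1,\qquad\sum_j\lambda_jp_j=b_1.\tag{4}$$
When $m=0$ we simply have $p_0=b_1$.

Let $A\subset\{a_1,a_2,a_3,b_2,b_3\}$ and $J\subset\{p_0,\dots,p_m\}$. Call $A\cup J$ *admissible* if either

- $J$ is a proper subset and $A$ is the set of generators of a cone of $\Sigma_3$, or
- $J$ is the whole set and $A\cup\{b_1\}$ is the set of generators of a cone of $\Sigma_3$.

Every $z\in N_{\mathbb R}$ has exactly one expression as a nonnegative combination with admissible support. To see this, write the coefficients of the $p_j$ as $c_j+t\lambda_j$, with $\min_jc_j=0$ and $t\ge0$. The $\mathbb R^m$-component of $z$ determines the $c_j$ uniquely. By (4), it remains to express $z-\sum c_jp_j\in\mathbb R^3$ as a nonnegative combination of the generators of a cone of $\Sigma_3$, with $t$ the coefficient of $b_1$. This can be done in exactly one way.

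Hence the admissible sets define a complete simplicial fan with $n+3$ rays. Perform $r-3$ successive star subdivisions at new rays in the interior of its maximal cone $\langle b_2,b_3,p_0,\dots,p_m\rangle$. All other cones survive. Call the resulting fan $\Sigma$. Then $X=X(\Sigma,N)$ is complete and $\mathbb Q$-factorial, of dimension $n$ and Picard number $r$.

The variety $X$ is a PWS. Indeed, $a_2+b_2$, $a_3+b_3$ and $a_1$ generate $\mathbb Z^3$. The vectors $\ell_je'_j$, $0\le j\le m$, generate $\mathbb Z^m$ because the $\ell_j$ are distinct primes.

### Step 3. Every presentation of $X$ with $U$ log canonical is toric

For $m=0$ this is Proposition 4.4, so let $m\ge1$. Suppose a branch component meets $T$, and let $f$ and $h$ be as in Lemma 4.2.

Apply that lemma to $a_1+b_1=a_1+\sum\lambda_jp_j$. Concavity gives $h(b_1)\ge\sum\lambda_jh(p_j)$, so
$$h(a_1+b_1)-h(a_1)-h(b_1)\le h(a_1+b_1)-h(a_1)-\sum\lambda_jh(p_j)\le4.$$
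For $i=2,3$, the lemma gives $h(a_i+b_i)-h(a_i)-h(b_i)\le4$ directly. By Lemma 4.3, all exponents of $f$ have the same first three coordinates.

After multiplying by a monomial, we may therefore assume that $f$ is a polynomial in the last $m$ variables, divisible by none of them, of degree $\delta\ge1$. Then
$$h(b_1)=h(p_1)=\dots=h(p_m)=0,\qquad h(p_0)=-\ell_0\delta.$$
Lemma 4.2, applied to $b_1=\sum\lambda_jp_j$, gives $\lambda\delta\le2$. This contradicts $\lambda>2$. By Lemma 4.1, the presentation is toric.

### Step 4. No toric presentation of $X$ is smooth

Suppose $\Sigma$ is smooth with respect to a finite-index sublattice $N'\subset N$. Project $N_{\mathbb R}$ onto $\mathbb R^3$ along the span of $p_1,\dots,p_m$. By (4), $p_0$ maps to a positive multiple of $b_1$. Let $\Lambda$ be the image of $N'$, a lattice of some covolume $c>0$.

Each maximal cone of $\Sigma_3$ other than $\langle b_1,b_2,b_3\rangle$ is the image of a maximal cone of $\Sigma$ having $\langle p_1,\dots,p_m\rangle$ as a face. So these seven cones are smooth with respect to $\Lambda$. Let $\alpha_ia_i$ and $\beta_ib_i$, with $\alpha_i,\beta_i>0$, be the primitive generators of their rays in $\Lambda$. The table in Step 1 gives
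$$324\,\alpha_1\alpha_2\alpha_3=6\,\alpha_i\beta_i\alpha_{i+1}=49\,\alpha_i\beta_i\beta_{i-1}=c\qquad(i=1,2,3).$$

Put $\alpha=\alpha_1\alpha_2\alpha_3$ and $\beta=\beta_1\beta_2\beta_3$. Multiplying over $i$ yields
$$6^3\alpha^2\beta=c^3=49^3\alpha\beta^2.$$
Eliminating $\beta$ gives $\alpha=49c/36$. This contradicts $\alpha=c/324$.

If $X$ were a quotient of a smooth variety by a finite group, then dividing by the kernel of the action would give a presentation with $U$ smooth, hence log canonical. Steps 3 and 4 exclude this, which proves part 1.

### Step 5. A threefold with one singular point

By toric resolution [CLS, Thm. 11.1.9], $\Sigma_3$ has a smooth refinement that contains every smooth cone of $\Sigma_3$. In particular it contains the three cones $\langle a_i,b_i\rangle$.

Choose adjacent maximal cones $\langle t_1,t_2,t_3\rangle$ and $\langle t_2,t_3,t_4\rangle$ of this refinement, with the $t_i$ primitive. Star subdivide them at
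$$s=t_1+t_2+2t_3\qquad\text{and}\qquad s'=t_2+t_3+t_4$$
respectively. Let $\Sigma'$ be the resulting fan and $X'=X(\Sigma',\mathbb Z^3)$.

The only singular cone of $\Sigma'$ is $\langle t_1,t_2,s\rangle$. It has index two and $t_3=\frac12(s-t_1-t_2)$, so it defines an isolated singularity of type $\frac12(1,1,1)$. Since $\Sigma'$ has smooth maximal cones, $X'$ is a PWS.

The cones $\langle a_i,b_i\rangle$ belong to $\Sigma'$. By Proposition 4.4, any presentation of $X'$ with $U$ smooth has $U=X(\Sigma',N')$ for some $N'$. For each ray generator $v$, let $\gamma(v)v$ be the primitive generator of its ray in $N'$. Smoothness gives
$$\gamma(v)\gamma(v')\gamma(v'')\,|\det(v,v',v'')|=[\mathbb Z^3:N']$$
for every maximal cone $\langle v,v',v''\rangle$.

Comparing $\langle s',t_2,t_4\rangle$ with $\langle s',t_3,t_4\rangle$ gives $\gamma(t_2)=\gamma(t_3)$. Comparing $\langle s,t_1,t_2\rangle$ with $\langle s,t_1,t_3\rangle$ gives $2\gamma(t_2)=\gamma(t_3)$. This contradiction proves part 2. ∎
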